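\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ddc}{dd^c}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defiprop}[theo]{Definition-Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
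\newtheorem{exam}[theo]{Example}

\begin{document}

\title[Variation of singular Kähler-Einstein metrics]{Variation of singular Kähler-Einstein metrics:\\ arbitrary twists and special fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:X\to Y$ be a Kähler fiber space and let $T$ be any closed positive $(1,1)$-current on $X$. We show that the fiberwise $T$-twisted Kähler-Einstein metrics, as soon as they exist on a set of fibers of positive measure, define a closed positive current in the class $K_{X/Y}+T$. Nothing is assumed on the class or on the singularities of $T$, so this contains the conjecture of Cao, Guenancia and P\u aun. We then study the resulting metric on a prescribed fiber. It restricts to the Kähler-Einstein metric on every smooth fiber along which $T$ is canonical, and it dominates the Kähler-Einstein metric of each reduced component of a singular fiber along which $T$ is canonical. An example shows that ``canonical'' cannot be replaced by ``klt''.
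\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Throughout this article $p:X\to Y$ is a \emph{Kähler fiber space}: $X$ and $Y$ are connected complex manifolds, $X$ carries a Kähler form $\om$, and $p$ is holomorphic, proper and onto, with connected fibers. We write $n$ for its relative dimension and $Y^\circ$ for its set of regular values.

Given a closed positive $(1,1)$-current $T$ on $X$, one can try to solve
$$\mathrm{Ric}\,\om_y=-\om_y+T|_{X_y}$$
on each smooth fiber. The volume forms of the solutions make up a metric on $K_{X/Y}$, and the question is whether its curvature plus $T$ is positive on the total space. Cao, Guenancia and P\u aun conjectured that it is when $T$ is the curvature of a $\Q$-line bundle $L$ with $K_{X/Y}+L$ relatively big, under finite generation and integrability hypotheses \cite[Conj.~0.1 and~1.4]{CGP}. They proved this when the Lelong numbers of $T$ vanish. Here we treat every $T$. We then turn to the finer question of what this metric is on a given fiber.

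\subsection*{General set-up and main results}

Write $T=\beta+\ddc\psi$ with $\beta$ smooth. A \emph{weight} on the canonical bundle of a manifold $F$ is the logarithm $u$ of a singular volume form $e^u$. We call $u$ a \emph{subsolution} if
\begin{equation}\label{sub}
\beta+\ddc u\ge0\qquad\text{and}\qquad \langle(\beta+\ddc u)^n\rangle\ge e^{u-\psi}.
\end{equation}
On each smooth fiber $X_y$ there is a largest subsolution $\phi_y$, possibly $\equiv-\infty$. We call it the \emph{Kähler-Einstein weight}. It is the usual one whenever the latter is defined, in particular in the setting of \cite{CGP}; see Definition-Proposition~\ref{KE}.

``Very general'' will mean outside a countable union of locally closed analytic subsets of positive codimension. Plurisubharmonic (psh) functions and weights are allowed to be $\equiv-\infty$.

\begin{bigthm}\label{A}
Let $p:X\to Y$ be a Kähler fiber space and let $T=\beta+\ddc\psi$ be any closed positive $(1,1)$-current on $X$. There is a unique $\beta$-psh weight $\Phi$ on $K_{X/Y}$, defined on all of $X$, such that
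$$\Phi|_{X_y}=\phi_y\quad\text{for very general }y.$$
Moreover $\Phi|_{X_y}\le\phi_y$ for every $y\in Y^\circ$.
\end{bigthm}

A singular metric is determined by its values almost everywhere, so Theorem~\ref{A} proves the conjecture of \cite{CGP}. It also makes \cite[Thm.~B]{CGP}, on the variation of Song-Tian metrics, unconditional.

One would like to know whether $\Phi|_{X_y}=\phi_y$ on \emph{every} smooth fiber, or equivalently whether the function $x\mapsto\phi_{p(x)}(x)$ is itself $\beta$-psh. This is false in general. Example~\ref{example} is a smooth family of surfaces where it fails, although $T$ is klt with arbitrarily small Lelong numbers and the hypotheses of \cite[Setting~1.3]{CGP} hold on all fibers.

Our main result shows that the only obstruction comes from the poles of the Kähler-Einstein volume form. Roughly speaking, a subsolution $u$ \emph{has no poles} if $e^{u-\psi}$ has no pole along any divisor on any modification. The current $T$ is \emph{canonical} if this is automatic (Definition~\ref{poles}). For instance, $T$ is canonical if it charges no divisor and its Lelong numbers are at most $1$.

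\begin{bigthm}\label{B}
Let $p$, $T$ and $\Phi$ be as in Theorem~\ref{A}.
\begin{enumerate}
\item[(i)] If $y\in Y^\circ$ and $T|_{X_y}$ is canonical, then $\Phi|_{X_y}=\phi_y$.
\item[(ii)] Assume that $Y$ is a disk. Let $D$ be a component of multiplicity one of an arbitrary fiber, let $\wt D$ be a resolution of $D$, and let $D^\circ\subset D$ be the set where $p$ is a submersion. Then every subsolution $u$ on $\wt D$ without poles satisfies
$$u\le\Phi\quad\text{on }D^\circ.$$
In particular, if $T$ is canonical on $\wt D$, then $\Phi$ dominates the Kähler-Einstein weight of $\wt D$.
\end{enumerate}
\end{bigthm}

We give two applications, both over a disk $\Delta$.

\begin{bigcor}\label{C}
Let $p:X\to\Delta$ be a Kähler fiber space.
\begin{enumerate}
\item[(i)] Let $\beta\ge0$ be a smooth closed $(1,1)$-form on $X$, and let $\wt D_i$ be resolutions of the components of $X_0$. Then for every smooth fiber $X_y$,
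$$\sum_i\vol(K_{\wt D_i}+\beta)\le\vol(K_{X_y}+\beta).$$
\item[(ii)] If $p$ is a submersion and $T|_{X_0}$ is canonical, then $\vol(K_{X_y}+T)=\vol(K_{X_0}+T)$ for all $y$ outside a countable set.
\end{enumerate}
\end{bigcor}

\begin{bigcor}\label{D}
Let $p:X\to\Delta$ be a Kähler fiber space which is a submersion. Let $L$ be a $\Q$-line bundle on $X$ with a singular metric of curvature $T\ge0$. Assume that on $X_0$ the current $T$ is canonical and $e^{-\psi}$ is integrable; this holds if the Lelong numbers of $T|_{X_0}$ vanish. If $mL$ is a line bundle, then every section of $m(K_{X_0}+L)$ extends to a neighborhood of $X_0$.
\end{bigcor}

\subsection*{Previously known results}

When the adjoint class is relatively Kähler, positivity is due to Schumacher \cite{Sch} and Tsuji for $T=0$, to P\u aun \cite{Pau} for smooth $T$, and to Guenancia \cite{Gue20} for conic metrics. For big classes, a statement for projective klt pairs appears in \cite{Tsu}, and \cite{CGP} treats vanishing Lelong numbers.

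The best results so far are very recent, and they rest on the Kähler minimal model program of Hacon and Xie \cite{HX}.

$\bullet$ Li, P\u aun, Wang and Zhou \cite{LPWZ} treat the case where $p$ is a submersion and $T$ is a Kähler form. They deduce the invariance of plurigenera for smooth Kähler families.

$\bullet$ Liu and Wan \cite{LW} add to $T$ a klt divisor with \emph{relative} simple normal crossings. They also prove the invariance of adjoint volumes in such log smooth families.

These two results are an input of the present article (Theorem~\ref{logsmooth}). Neither covers general currents or fibers that are not log smooth. For projective families, the analogue of Corollary~\ref{C}(i) for plurigenera is due to Takayama \cite{Tak}. The role of canonical pairs, and the jumping of log plurigenera when the boundary degenerates, were pointed out by de Fernex and Hacon \cite{dFH}. Limits of Kähler-Einstein metrics in degenerations of canonically polarized manifolds are studied by Song \cite{Song}.

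\subsection*{About the proof}

Theorem~\ref{A} is reduced to the log smooth case by approximation, in the spirit of \cite[Thm.~1.6]{CGP}. Under the hypotheses of the conjecture, one could also combine that reduction with \cite{LW}. Working with the largest subsolution is what frees us from rationality, finite generation and integrability.

Theorem~\ref{B} cannot be reached in this way, because a given fiber need not be log smooth for any of the resolutions involved. For projective families one would run Siu's induction \cite{Siu} with the Ohsawa-Takegoshi theorem, but a transcendental class has no sections. Our substitute for the extension of a section from a point is a pointwise lower bound for Kähler-Einstein volume forms (Proposition~\ref{key}). We derive it from Theorem~\ref{A} by a degeneration modeled on that of Berndtsson and Lempert \cite{BL}. We feed this bound into the Ricci iteration used in \cite{Tsu,CGP}, together with a gluing of currents similar to that of Collins and Tosatti \cite{CT}.

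Two questions remain open. On a smooth fiber where $T$ is not canonical, we only place $\Phi$ between the subsolutions without poles and $\phi_y$. Also, our proofs depend on the minimal model program through Theorem~\ref{logsmooth}.

\section{Subsolutions and singular Kähler-Einstein metrics}

We use $\ddc=\frac{i}{2\pi}\partial\bar\partial$. We write $\MA_\beta(u)=\langle(\beta+\ddc u)^n\rangle$ for the non-pluripolar product \cite{BEGZ}. In a chart, a weight is identified with the logarithm of the density of $e^u$ with respect to $(\ddc|z|^2)^n$. For a divisor $B=\sum b_iB_i$ we put $\ell_B=\sum b_i\log|s_{B_i}|^2\le0$, computed with smooth metrics. Thus $\ddc\ell_B=[B]-\Theta_B$ with $\Theta_B$ smooth.

A \emph{twist} is a pair $(\beta,\psi)$, where $\beta$ is a smooth closed real $(1,1)$-form and $\psi$ is $\beta$-psh. For $f$ smooth, passing to $(\beta+\ddc f,\psi-f)$ changes subsolutions by $-f$, so the choice of $\beta$ is immaterial. The weight $-\infty$ counts as a subsolution, and it is the only one if $\psi\equiv-\infty$.

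Let $\beta=\ddc\rho$ in a chart and let $u\not\equiv-\infty$ be $\beta$-psh. Then the second condition in \eqref{sub} is equivalent to the inequalities of distributions
\begin{equation}\label{lin}
\frac1n\sum H^{j\bar k}(u+\rho)_{j\bar k}\ \ge\ e^{(u-\psi)/n}
\end{equation}
for all constant positive hermitian matrices $H$ of determinant one. For locally bounded $u$ this is the main theorem of \cite{GLZ}. The general case follows by applying it to $\max(u+\rho,-k)$.

\begin{lemm}\label{basic}
Subsolutions have the following properties.
\begin{enumerate}
\item[(1)] The maximum of two subsolutions is a subsolution. If $\beta'\ge\beta$ and $\psi'\ge\psi$, a subsolution for $(\beta,\psi)$ is one for $(\beta',\psi')$.
\item[(2)] Let $u$ be a subsolution on a polydisk $P$ with center $x$ and radii $r_i$, on which $\beta=\ddc\rho$. Then
$$(u+\rho)(x)\le\sup_P(\psi+\rho)-\sum_i\log r_i^2+n\log2.$$
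\item[(3)] Let $u_j$ be subsolutions for $(\beta_j,\psi_j)$. Assume that $\beta_j\to\beta$ smoothly and that $\limsup\psi_j\le\psi$ almost everywhere. Then every $L^1_{\rm loc}$ limit of $(u_j)$ is a subsolution for $(\beta,\psi)$.
\item[(4)] If $\pi:F'\to F$ is a modification of manifolds, the pull-back of volume forms is a bijection between the subsolutions for $(\beta,\psi)$ and those for $(\pi^*\beta,\pi^*\psi)$.
\item[(5)] Let $B$ be an effective divisor. Then $u\mapsto u+\ell_B$ maps the subsolutions for $(\beta,\psi)$ bijectively onto those subsolutions for $(\beta+\Theta_B,\psi+\ell_B)$ whose generic Lelong number along each $B_i$ is at least $b_i$.
\end{enumerate}
\end{lemm}

\begin{proof}
Item (1) is standard. For (2), the function $U=u+\rho-\sup_P(\psi+\rho)$ satisfies \eqref{lin} with right hand side $e^{U/n}$. By Jensen's inequality, so do its convolutions $U_\ep$, which means that $\det(U_\ep)_{j\bar k}\ge e^{U_\ep}$. The function $\sum\log\frac{2r_i^2}{(r_i^2-|z_i|^2)^2}$ solves the corresponding equation and is infinite on $\partial P$. We conclude by the maximum principle on slightly smaller polydisks.

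Item (3) follows from \eqref{lin} and Fatou's lemma. For (4) and (5), note that neither side of \eqref{sub} charges analytic sets. It remains to use the extension of psh functions across codimension two for (4), and Siu's decomposition for (5).
\end{proof}

\begin{defiprop}\label{KE}
Let $(\beta,\psi)$ be a twist on a compact Kähler manifold $F$. There is a largest subsolution $\phi$, called the Kähler-Einstein weight. If $\phi\not\equiv-\infty$, then $K_F+\beta$ is big and $\int_Fe^{\phi-\psi}\le\vol(K_F+\beta)$. Any solution of $\MA_\beta(u)=e^{u-\psi}$ with full mass $\vol(K_F+\beta)>0$ is equal to $\phi$.
\end{defiprop}

\begin{proof}
Existence follows from Lemma~\ref{basic}(1)--(3) and Choquet's lemma. A class which contains a current of positive non-pluripolar mass is big, and its volume bounds this mass \cite{Bou,BEGZ}. If $u$ is a solution with full mass, the comparison principle \cite[Cor.~2.3]{BEGZ} gives
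$$\int_{\{u<\phi\}}e^{\phi-\psi}\le\int_{\{u<\phi\}}\MA_\beta(\phi)\le\int_{\{u<\phi\}}\MA_\beta(u)=\int_{\{u<\phi\}}e^{u-\psi}.$$
So $u\ge\phi$ almost everywhere, hence everywhere.
\end{proof}

A solution with full mass exists in the situation of \cite[Def.-Prop.~1.1]{CGP}. One also exists, with minimal singularities, if $K_F+\beta$ is big and $e^{-\psi}$ is integrable; see \cite[\S6]{BEGZ}, \cite[Thm.~2.2]{Gue13} and the openness theorem \cite{GZ}. Note that $\phi$ increases with $\psi$, and that adding a constant to $\psi$ adds the same constant to $\phi$.

We use Demailly's regularization theorem \cite{Dem} in the following form. Let $\psi\not\equiv-\infty$ be $\beta$-psh. On any relatively compact open set there are $(\beta+\ep_k\om)$-psh functions $\psi_k\ge\psi$ with $\ep_k\to0$ and $\psi_k\to\psi$ in $L^1$. They have analytic singularities with rational exponents, and they are smooth outside their polar sets. These polar sets consist of points where $\psi$ has positive Lelong number. In particular $\psi_k$ is smooth if $\psi$ is bounded.

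\begin{defin}\label{poles}
Let $E$ be a prime divisor on a smooth modification $\pi:F'\to F$, possibly the identity. Let $a_E$ be the order of the Jacobian of $\pi$ along $E$. Let $\nu_E(\psi)$ be the generic Lelong number along $E$ of $\pi^*\psi$. For a weight $u$ on $K_F$, let $\nu_E(u)$ be that of the weight $\pi^*u$ on $K_{F'}$, so that $\nu_E(u)\ge a_E$.

A subsolution $u$ \emph{has no poles} if $\nu_E(u)\ge\nu_E(\psi)$ for all $E$. The twist, or the current $T$, is \emph{canonical} if $\psi\not\equiv-\infty$ and $\nu_E(\psi)\le a_E$ for all $E$. In that case no subsolution has poles.
\end{defin}

On a manifold, an effective $\Q$-divisor of multiplicity at most $1$ at every point satisfies $\nu_E\le a_E$ for all exceptional $E$ \cite[\S3]{Kol}. By regularization, the same holds for currents with Lelong numbers at most $1$. Such a current is therefore canonical if it charges no divisor.

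\section{Proof of Theorem~\ref{A}}

\subsection{The log smooth case}

We take the following result from the literature. For $B=0$ it is \cite[Thm.~1.3]{LPWZ}. With a boundary, the first assertion is \cite[Thm.~1.3]{LW} and the second is the variation theorem established in \cite[\S\S4--6]{LW}.

\begin{theo}[Li-P\u aun-Wang-Zhou, Liu-Wan]\label{logsmooth}
Let $p:X\to\Delta$ be a Kähler fiber space which is a submersion. Let $B$ be a $\Q$-divisor with relative simple normal crossings and coefficients in $[0,1)$, and let $\om$ be a Kähler form on $X$. Put $(\beta,\psi)=(\om+\Theta_B,\ell_B)$. Then $\vol(K_{X_y}+\beta)$ is independent of $y$. If it is positive, the solutions with full mass of $\MA_\beta(\phi_y)=e^{\phi_y-\psi}$ on the fibers form a $\beta$-psh weight on $X$.
\end{theo}

The same conclusion holds over a base $Y$ of any dimension, for the function $\phi(x)=\phi_{p(x)}(x)$. Indeed, let $x_j\to x$. By Lemma~\ref{basic}(2) and (3), applied in product charts, a subsequence of $\phi_{p(x_j)}$ converges to a subsolution on $X_{p(x)}$. Hartogs' lemma then gives $\limsup\phi(x_j)\le\phi(x)$, so $\phi$ is upper semicontinuous. A complex line in a product chart lies over a line in $Y$, and there the theorem gives the submean inequality.

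\subsection{Specialization, extension and approximation}

Call a $\beta$-psh weight on $K_{X/Y}$ \emph{admissible} if its restriction to almost every fiber is a subsolution.

\begin{lemm}\label{spec}
An admissible weight $\Phi$ is a subsolution on $X_y$ for every $y\in Y^\circ$.
\end{lemm}

\begin{proof}
We work in a product chart $(z,t)$ where $\beta=\ddc\rho$. Let $U_r$ and $P_r$ be the averages of $\Phi+\rho$ and $\psi+\rho$ over the ball $|t-y|<r$. By \eqref{lin} and Jensen's inequality, $U_r$ is a subsolution for $(0,P_r)$. As $r\to0$, these averages decrease to the restrictions of $\Phi+\rho$ and $\psi+\rho$ to $t=y$. We conclude by Lemma~\ref{basic}(3).
\end{proof}

\begin{lemm}\label{ext}
Let $Y_1\subset Y^\circ$ be the complement in $Y$ of a proper analytic subset. Every admissible weight $\Phi$ on $p^{-1}(Y_1)$ extends to a $\beta$-psh weight on $X$.
\end{lemm}

\begin{proof}
After shrinking $Y$, we may assume that $\psi$ is bounded above and that $K_{X/Y}+\beta$ has a smooth representative $\le C\om$. Then $\vol(K_{X_y}+\beta)\le C^n\int_{X_y}\om^n$, which is independent of $y$. Hence $\int_{X_y}e^\Phi$ is uniformly bounded, and for every open set $V\subset Y$,
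\begin{equation}\label{mass}
\int_{p^{-1}(V)}e^\Phi\wedge p^*dV_Y\le C\int_VdV_Y.
\end{equation}

Let $E$ be a divisorial component of $X\ssm p^{-1}(Y_1)$. Take a point of $E$ near which $X\ssm p^{-1}(Y_1)$ is smooth and $p|_E$ has constant rank. We can choose coordinates on $X$ and $Y$ such that $E=\{z_1=0\}$ and $|t_1\circ p|\le C|z_1|$. For $x\notin E$, consider the polydisk centered at $x$ with first radius $|x_1|$ and fixed other radii. It avoids $E$, it has volume $c|x_1|^2$, and it lies over $\{|t_1|\le2C|x_1|\}$. By \eqref{mass}, the mean of the psh function $e^{\Phi+\rho}$ on this polydisk is bounded independently of $x$.

So $\Phi$ is bounded above near such points of $E$, and it extends across them. The remaining points lie in an analytic set of codimension at least two.
\end{proof}

\begin{lemm}\label{approx}
Let $(\beta+\ep_k\om,\psi_k)$ be twists with $0\le\ep_k\to0$, $\psi_k\ge\psi$ and $\psi_k\to\psi$ in $L^1_{\rm loc}$. If Theorem~\ref{A} holds for each of them, with weight $\Phi_k$, then it holds for $(\beta,\psi)$. Moreover $\limsup\Phi_k\le\Phi$ at every point where $p$ is a submersion.
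\end{lemm}

\begin{proof}
By Lemma~\ref{basic}(2), the $\Phi_k$ are locally uniformly bounded above on the set where $p$ is a submersion. Let $\Phi$ be the limit there of a subsequence, possibly $-\infty$. Along this subsequence, $\limsup\Phi_k\le\Phi$ by Hartogs' lemma.

By Fubini's theorem and Lemma~\ref{basic}(3), $\Phi$ is admissible. Lemma~\ref{spec} then gives $\Phi|_{X_y}\le\phi_y$ for all $y\in Y^\circ$. For very general $y$, Lemma~\ref{basic}(1) gives $\phi_y\le\Phi_k|_{X_y}$ for all $k$, hence $\phi_y\le\Phi|_{X_y}$. In particular the limit does not depend on the subsequence. It extends to $X$ by Lemma~\ref{ext}.
\end{proof}

\subsection{End of the proof}

Two $\beta$-psh weights which agree almost everywhere are equal. This gives uniqueness, and shows that Theorem~\ref{A} is local on $Y$. Its last assertion is Lemma~\ref{spec}.

By regularization and Lemma~\ref{approx}, we may assume that $\psi$ has analytic singularities. We pass to a log resolution, which is Kähler after shrinking $Y$. This is harmless by Lemma~\ref{basic}(4), since psh weights descend along a modification. So we may assume that
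$$\psi=\ell_B+g,$$
where $B$ is an effective $\Q$-divisor with simple normal crossings and $g$ is a bounded $(\beta-\Theta_B)$-psh function. By Lemma~\ref{ext} we may remove a proper analytic subset from $Y$. We can therefore assume that $p$ is a submersion and that $B$ has relative simple normal crossings.

Let $u$ be a subsolution on a fiber, and let $\{z_1=0\}$ be a component of $B$ with coefficient $b$. Near a general point of this component, apply Lemma~\ref{basic}(2) to polydisks with first radius $|z_1|$. This gives
$$u\le(b-1)\log|z_1|^2+C.$$
By Lemma~\ref{basic}(5) we can therefore split off the divisor $\sum\max(b_i-1,0)B_i$, and assume that all $b_i\le1$.

Finally, let $g_k\ge g$ be smooth regularizations of $g$, and put $\psi_k=(1-\frac1k)\ell_B+g_k\ge\psi$. For suitable $\ep_k\to0$, the current $\beta+\ep_k\om+\ddc\psi_k$ is the sum of $(1-\frac1k)[B]$ and a Kähler form. Theorem~\ref{logsmooth} applies to these twists, and Lemma~\ref{approx} concludes the proof. \qed

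\section{Proof of Theorem~\ref{B}}

Part (i) follows from part (ii). Indeed, on almost every line through $y$ in a chart of $Y$, almost every point is very general. Over such a line, $\Phi$ restricts to the weight given by Theorem~\ref{A} for the restricted family. So (ii) gives $\Phi|_{X_y}\ge\phi_y$, and Theorem~\ref{A} gives the reverse inequality.

From now on $Y=\Delta$ is a disk with coordinate $t$, and $D\subset X_0$. We shrink $\Delta$ freely, and we assume that the fibers over $\Delta^*$ are smooth. The proof of (ii) has four parts.
\begin{enumerate}
\item[(a)] \emph{A logarithmic pole in the class of the twist gives a lower bound for the Kähler-Einstein volume form at that point.} This concerns a single manifold.
\item[(b)] \emph{We may assume that $D$ and $T$ are smooth, and that $u$ is smooth and strictly positively curved outside an analytic set.}
\item[(c)] \emph{If $K_{X/\Delta}+T$ contains a Kähler current, then $u\le\Phi$.} We run the Ricci iteration from this current and follow its singularities along $D$ by means of (a).
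\item[(d)] \emph{The hypothesis in (c) can be removed} by a continuity argument in the class of $T$.
\end{enumerate}

\subsection{A pointwise lower bound}

\begin{prop}\label{key}
Let $F$ be a compact Kähler manifold of dimension $n$, and let $z$ be coordinates centered at $x\in F$. Let $\beta\ge0$ be a smooth closed form such that $(\beta,0)$ has a subsolution $u_0$ with $u_0(x)>-\infty$. Let $\gamma$ be a smooth closed form, and let $v_1\le v_0$ be $\gamma$-psh functions such that:
\begin{itemize}
\item near $x$, the function $v_0$ is finite and continuous, and $v_1=v_0+\log|z|^2$;
\item outside any neighborhood $U$ of $x$, one has $v_0\le v_1+C_U$.
\end{itemize}
Then the Kähler-Einstein weight $\phi$ of the twist $(\beta+(n+2)\gamma,\,(n+2)v_0)$ satisfies
$$e^{\phi-(n+2)v_0}\ \ge\ e^{-1}2^{-n-2}\,(\ddc|z|^2)^n\quad\text{at }x.$$
\end{prop}

\begin{proof}
The function $\xi_\sigma=\log(e^{v_1}+|\sigma|^2e^{v_0})$ is $\gamma$-psh on $F\times\C^*$. Near $x$ it equals $v_0+\log(|z|^2+|\sigma|^2)$. Let $\phi_\sigma$ be the Kähler-Einstein weight of $(\beta+(n+2)\gamma,(n+2)\xi_\sigma)$. Using the coordinates $z$, put
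$$h(\sigma)=\phi_\sigma(x)-2\log|\sigma|^2.$$
Lemma~\ref{basic}(2), applied to the polydisk of radius $|\sigma|$, shows that $h$ is bounded above as $\sigma\to0$.

For a lower bound, put $A=u_0(x)+1$. Choose a neighborhood $U$ of $x$ on which $u_0\le A$ and $v_1=v_0+\log|z|^2$. Consider the weight
$$u_\sigma=u_0+(n+1)v_0+\xi_\sigma+\log|\sigma|^2-A.$$
Its curvature current is
$$(\beta+\ddc u_0)+(n+1)(\gamma+\ddc v_0)+(\gamma+\ddc\xi_\sigma),$$
a sum of three positive currents, and we have
$$e^{u_\sigma-(n+2)\xi_\sigma}=e^{u_0-A}\,|\sigma|^2\,e^{(n+1)(v_0-\xi_\sigma)}.$$
On $U$ the right hand side is at most
$$\frac{|\sigma|^2}{(|z|^2+|\sigma|^2)^{n+1}}(\ddc|z|^2)^n=\big(\ddc\log(|z|^2+|\sigma|^2)\big)^n\le\MA_\gamma(\xi_\sigma).$$
Outside $U$ we have $v_0-\xi_\sigma\le C_U$. So for small $\sigma$ the right hand side is at most $e^{u_0}\le\MA_\beta(u_0)$ there. Thus $u_\sigma$ is a subsolution for small $\sigma$. Evaluating it at $x$ gives
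\begin{equation}\label{hlow}
h(\sigma)\ge(n+2)v_0(x)-1\quad\text{for small }\sigma.
\end{equation}

The function $\xi_\sigma$ depends only on $|\sigma|$ and is uniformly Lipschitz in $\log|\sigma|$. Hence the same holds for $\phi_\sigma$, and $h$ is finite, radial and continuous. By Theorem~\ref{A} for the family $F\times\C^*\to\C^*$, it agrees almost everywhere with a subharmonic function. So $h$ is a convex function of $\log|\sigma|$. It is bounded above as $\sigma\to0$, hence nondecreasing, and \eqref{hlow} holds for $\sigma=1$ as well.

Finally $\xi_1\le v_0+\log2$, so $\phi\ge\phi_1-(n+2)\log2$.
\end{proof}

\subsection{Reduction to a smooth twist and a regular subsolution}

Let $u\not\equiv-\infty$ be a subsolution on $\wt D$ without poles. In particular $\psi|_D\not\equiv-\infty$. It is enough to prove that $u\le\Phi$ almost everywhere on $D^\circ$.

The weight $u$ remains a subsolution without poles when $\psi$ is replaced by a regularization $\psi_k\ge\psi$. By Lemma~\ref{approx} we may thus assume that $\psi$ has analytic singularities. We pass to a log resolution of $\psi$ and $X_0$ which is an isomorphism at the general point of $D$. Then $D$ is smooth and $\psi=\ell_B+g$, with $g$ bounded and $D\not\subset B$.

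Since $u$ has no poles, Lemma~\ref{basic}(5) shows that $u-\ell_B$ is a subsolution on $D$ for the twist $(\beta-\Theta_B,g)$. By the same lemma, if $\Phi'$ is the weight given by Theorem~\ref{A} for this twist, then $\Phi'+\ell_B\le\Phi$. So we may assume that $B=0$. After regularizing $g$ and using Lemma~\ref{approx} again, we are reduced to the following situation:
\begin{equation}\label{red}
D\text{ is smooth},\qquad \psi=0,\qquad \beta\ge0\text{ is smooth}.
\end{equation}

Let $Z\subset D$ be a proper analytic subset. We say that a subsolution $u$ for $(\beta,0)$ on $D$ is \emph{regular outside $Z$} if it is smooth on $D\ssm Z$, if $\beta+\ddc u\ge\delta\om$ for some $\delta>0$, and if $u-\log\om^n\to-\infty$ at $Z$.

\begin{lemm}\label{regular}
Let $u\not\equiv-\infty$ be a subsolution for $(\beta,0)$ on $D$. Let $s>0$, and let $Z_0\subset D$ be a proper analytic subset. Then there are a proper analytic subset $Z\supset Z_0$ and countably many subsolutions for $(\beta+s\om,0)$, regular outside $Z$, whose supremum is $\ge u$ almost everywhere.
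\end{lemm}

\begin{proof}
Choose $u'\ge u$ with analytic singularities such that $\beta+\frac s2\om+\ddc u'\ge0$. Choose $Z\supset Z_0$ and a composition of blow-ups $\pi:D'\to D$ with the following properties. The map $\pi$ is an isomorphism over $D\ssm Z$, the set $\pi^{-1}(Z)$ is a divisor, and $\pi^*u'=\ell_E+O(1)$ for an effective divisor $E$ supported in $\pi^{-1}(Z)$. The class $K_{D'}+\pi^*(\beta+\frac s2\om)-E$ contains a positive current with bounded potentials, so it is nef.

There is an effective $\R$-divisor $E_1$ with support $\pi^{-1}(Z)$ such that, for suitable metrics, $\frac s2\pi^*\om-\Theta_{E_1}$ is a Kähler form. For $0<\delta\le1$ we can therefore find a weight $\chi$ on $K_{D'}$, equal to $\ell_E+\delta\ell_{E_1}$ up to a smooth term, such that
$$\om':=\pi^*(\beta+s\om)+\ddc\chi-[E+\delta E_1]$$
is a Kähler form.

Let $\mu_i$ be smooth positive volume forms decreasing uniformly to the continuous volume form $e^\chi$. By the Aubin-Yau theorem there are smooth Kähler potentials $f_i$ with $(\om'+\ddc f_i)^n=e^{f_i}\mu_i$. The weights $\chi+f_i$ descend to subsolutions on $D$ which are regular outside $Z$.

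By the maximum principle the $f_i$ increase. They are uniformly bounded above, since $\int e^{f_i+\chi}\le\int\om'^n$. So they converge almost everywhere to a bounded solution $f$ of $(\om'+\ddc f)^n=e^{f+\chi}$. Since $u\le u'$, the function $\pi^*u+\delta\ell_{E_1}-\chi$ is $\om'$-psh, and it is a subsolution of this equation. The comparison principle gives $\pi^*u+\delta\ell_{E_1}\le\chi+f$. It remains to let $\delta\to0$.
\end{proof}

\subsection{The Ricci iteration along the special fiber}

\begin{prop}\label{main}
In the situation \eqref{red}, assume that there is a weight $\Psi\not\equiv-\infty$ on $K_{X/\Delta}$ with $\beta+\ddc\Psi\ge\delta\om$ for some $\delta>0$. Then there is a proper analytic subset $Z_0\subset D$, containing $D\ssm D^\circ$, with the following property. If $u$ is a subsolution on $D$ which is regular outside some $Z\supset Z_0$, then $u\le\Phi$ on $D\ssm Z$.
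\end{prop}

\begin{proof}
We proceed in five steps. The constant $\delta$ may decrease during the first one.

\medskip\noindent\textbf{Step 1. The initial data.}
Let $\nu$ be the generic Lelong number of $\Psi$ along $D$. We regularize $\Psi-\nu\ell_D$ and then add $\nu(\ell_D-\log|t|^2)$, which is smooth near $D^\circ$. The result is a weight $W_0$ on $p^{-1}(\Delta^*)\cup D^\circ$ with $\beta+\ddc W_0\ge\delta\om$. It is smooth near $D\ssm Z_0$ for some proper analytic subset $Z_0\supset D\ssm D^\circ$.

Let $u$ be regular outside $Z\supset Z_0$. For small $\eta>0$, put
$$w_0=W_0|_D+\eta\Big(u-\log\om^n-\sup_D(u-\log\om^n)\Big).$$
On $D\ssm Z$, both $u$ and $w_0$ are smooth, with $\beta+\ddc u\ge\delta\om$ and $\beta+\ddc w_0\ge\delta\om$. Moreover $W_0|_D-w_0$ is nonnegative and tends to $+\infty$ at $Z$.

Next we fix functions with logarithmic poles. Cover $D$ by the sets $\{|z|<1\}$ of finitely many charts $(z,z_0)$ of $X$, in which $D=\{z_0=0\}$ and which contain $\{|z|\le3,\ z_0=0\}$. Let $0\le\kappa\le1$ be a cut-off function equal to $1$ for $|z|\le2$ and supported in $|z|<3$. For $|a|<1$ put
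$$G_a=\kappa(z)\log\big|\tfrac14(z-a)\big|^2\le0.$$
Extended by zero, these functions are defined on a neighborhood of $D$ in $X$. They satisfy $\ddc G_a\ge-A\om$ there, with $A$ independent of $a$ and of the chart. We fix
$$\ep=\frac{\delta}{2A},\qquad N=\frac{n+2}{\ep},\qquad q=\frac N{N+1}.$$

\medskip\noindent\textbf{Step 2. The iteration.}
For a $\beta$-psh weight $W$ on a smooth fiber, let $S(W)$ be the largest $\beta$-psh weight $U$ such that
\begin{equation}\label{step}
\MA_\beta(U)\ge e^{(N+1)U-NW}.
\end{equation}
Fix a smooth weight $\chi$ on $K_{X/\Delta}$ and put $\theta=\beta+\ddc\chi$. Then $(N+1)S(W)-N\chi+n\log(N+1)$ is the Kähler-Einstein weight of the twist $(\beta+N\theta,\,N(W-\chi))$. Hence $S$ is increasing, and $S(W+c)=S(W)+qc$ for constants $c$. If $\phi_y\not\equiv-\infty$, it is a solution with full mass, so $S(\phi_y)=\phi_y$.

By Theorem~\ref{A} and induction, there are $\beta$-psh weights $W_k$ on $p^{-1}(\Delta^*)$ such that
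$$W_{k+1}|_{X_y}=S(W_k|_{X_y})\quad\text{for all }k,$$
for every $y$ outside a countable set. We enlarge this set so that also $\Phi|_{X_y}=\phi_y$ and $W_0|_{X_y}\not\equiv-\infty$ outside it. From now on $y\in\Delta^*$ is always taken outside this set.

By Lemma~\ref{basic}(2) and induction, each $W_k$ is locally bounded above near $D^\circ$. So it extends across $D^\circ$ as a $\beta$-psh weight. For $x\in D\ssm Z$, let $\underline W_k(x)\le W_k(x)$ be the lower limit of $W_k(x')$ as $x'\to x$ with $x'$ in the fibers $X_y$.

On $D\ssm Z$ we put
$$w_k=q^kw_0+(1-q^k)u-c_k,$$
where $c_0=0$ and $(N+1)c_{k+1}-Nc_k=-(n+1)\log(1-q^{k+1})$. Then $c_k\to0$ and $\beta+\ddc w_k\ge\delta\om$. Moreover
\begin{equation}\label{tele}
(N+1)w_{k+1}-Nw_k=u+(n+1)\log(1-q^{k+1}).
\end{equation}
Since $u$ is a subsolution, this gives the strict inequality
\begin{equation}\label{strict}
(\beta+\ddc w_{k+1})^n\ge(1-q^{k+1})^ne^u>e^{(N+1)w_{k+1}-Nw_k}.
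\end{equation}
We will prove by induction on $k$ that
\begin{equation}\label{Hk}
\underline W_k\ge w_k\ \text{ on }D\ssm Z,\qquad\text{and}\qquad\underline W_k-w_k\to+\infty\ \text{ at }Z.
\end{equation}
This holds for $k=0$ by Step 1. Assume that it holds for $k$.

We extend $w_k$ and $w_{k+1}$ to smooth weights on a neighborhood of $D\ssm Z$ in $X$. We also choose a smooth retraction of this neighborhood onto $D\ssm Z$. For small $y$, it identifies any open set $\Omega\Subset D\ssm Z$ with an open set $\Omega_y\subset X_y$. As $y\to0$, the complex structure of $\Omega_y$ and all smooth data converge smoothly to those of $\Omega$.

\medskip\noindent\textbf{Step 3. A rough lower bound for $W_{k+1}$.}
We claim that there is a constant $C$ such that
\begin{equation}\label{rough}
(N+1)\,\underline W_{k+1}(x)\ge Nw_k(x)+\log\om^n(x)-C\quad\text{for all }x\in D\ssm Z.
\end{equation}
Fix $x$ and one of the charts of Step 1 with $|z(x)|<1$. Fix also a small ball $O\Subset D\ssm Z$ centered at $x$ and contained in $\{|z|<1\}$. Let $x'\in X_y$ be close to $x$, and put $G=G_{z(x')}$.

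The weight $W_k$ is bounded above near $\overline O$, and $G$ is bounded below near $\partial O_y$, uniformly for $x'$ close to $x$. So there is $M>0$ such that $W_k-M<w_k+\ep G$ near $\partial O_y$. By \eqref{Hk}, we can then choose $\Omega$ with $O\Subset\Omega\Subset D\ssm Z$ and $\underline W_k-w_k>M+1$ on $\partial\Omega$. For small $y$ we then have
$$W_k-M>w_k\ \text{ near }\partial\Omega_y,\qquad W_k\ge w_k-1\ \text{ on }\Omega_y,\qquad \beta+\ddc w_k\ge\tfrac\delta2\om\ \text{ on }\Omega_y.$$
Also, for small $y$, the functions $z$ are coordinates on $\Omega_y\cap\{|z|\le3\}$, so that $x'$ is the only pole of $G$ on $\Omega_y$. For $i=0,1$ we define a weight on $X_y$ by
$$V_i=\begin{cases}
w_k+i\ep G&\text{on }O_y,\\
\max(W_k-M,\ w_k+i\ep G)&\text{on }\Omega_y\ssm O_y,\\
W_k-M&\text{on }X_y\ssm\Omega_y.
\end{cases}$$
By the choice of $\ep$, $M$ and $\Omega$, both weights are $\beta$-psh, and $V_1\le V_0\le W_k+1$. Outside any neighborhood of $x'$ we have $V_0\le V_1+O(1)$. Near $x'$ we have $V_1=V_0+\ep\log|\frac14(z-z(x'))|^2$.

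The weight $W_0|_{X_y}$ has curvature $\ge\delta\om$. After subtracting a constant it is therefore a subsolution for $(\beta,0)$, and it is finite at $x'$. So we may apply Proposition~\ref{key} on $X_y$ with $\gamma=\theta/\ep$ and $v_i=(V_i-\chi)/\ep$. As $(n+2)/\ep=N$, it gives
$$(N+1)S(V_0)(x')\ge Nw_k(x')+\log(\ddc|z|^2)^n(x')-C,$$
where $C$ depends only on $n$ and $N$. Now $S(V_0)\le S(W_k+1)=W_{k+1}+q$. In our finitely many charts, $(\ddc|z|^2)^n$ and $\om^n$ are uniformly comparable on $D$. Letting $x'\to x$ proves \eqref{rough}.

Combining \eqref{rough} with \eqref{tele}, we get
$$(N+1)(\underline W_{k+1}-w_{k+1})\ge\log\om^n-u-C.$$
The right hand side tends to $+\infty$ at $Z$. This is the second half of \eqref{Hk} for $k+1$.

\medskip\noindent\textbf{Step 4. The sharp lower bound for $W_{k+1}$.}
Fix $x\in D\ssm Z$. By Step 3 there is an open set $\Omega\Subset D\ssm Z$ containing $x$ such that $\underline W_{k+1}>w_{k+1}+1$ on $\partial\Omega$. By \eqref{strict} and the inequality $\underline W_k\ge w_k$, for small $y$ the weight $w_{k+1}$ is $\beta$-psh on $\Omega_y$ and satisfies
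$$(\beta+\ddc w_{k+1})^n\ge e^{(N+1)w_{k+1}-NW_k}\quad\text{on }\Omega_y.$$
Consider the weight equal to $\max(W_{k+1},w_{k+1})$ on $\Omega_y$ and to $W_{k+1}$ on the rest of $X_y$. It is $\beta$-psh, and it satisfies \eqref{step} with $W=W_k$. By maximality of $W_{k+1}=S(W_k)$, we get $W_{k+1}\ge w_{k+1}$ on $\Omega_y$. Hence $\underline W_{k+1}(x)\ge w_{k+1}(x)$, and the induction is complete.

\medskip\noindent\textbf{Step 5. Conclusion.}
Fix a small $r>0$. There is a constant $M_r$ such that $W_0-M_r$ is a subsolution on all the fibers with $|y|=r$. On these fibers $W_0\le\phi_y+M_r$, and therefore
$$W_k\le\phi_y+q^kM_r=\Phi+q^kM_r.$$
Let $x\in D\ssm Z$, and take a product chart $(z,t)$ centered at $x$ in which $\beta=\ddc\rho$. By \eqref{Hk} and the submean inequality for $W_k+\rho$,
$$(w_k+\rho)(x)\le(W_k+\rho)(x)\le\frac1{2\pi}\int_0^{2\pi}(\Phi+\rho)(0,re^{i\tau})\,d\tau+q^kM_r.$$
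We let $k\to\infty$ and then $r\to0$. This gives $u(x)\le\Phi(x)$.
\end{proof}

\subsection{End of the proof}

We are in the situation \eqref{red}, and $u\not\equiv-\infty$ is a subsolution on $D$. For $s\ge0$, let $\Phi_s$ be the weight given by Theorem~\ref{A} for the twist $(\beta+s\om,0)$. It increases with $s$, and it is not $\equiv-\infty$ for large $s$. Let $s_0\ge0$ be the infimum of those $s$ for which $\Phi_s\not\equiv-\infty$.

Let $s>s_0$. For $s_0<s'<s$, the weight $\Psi=\Phi_{s'}$ satisfies $\beta+s\om+\ddc\Psi\ge(s-s')\om$. So Proposition~\ref{main} applies to $\beta+s\om$. Together with Lemma~\ref{regular}, it gives $u\le\Phi_s$ almost everywhere on $D^\circ$. By Lemma~\ref{approx} we get $u\le\Phi_{s_0}$, and in particular $\Phi_{s_0}\not\equiv-\infty$.

It follows that $K_{X_y}+\beta+s_0\om$ is big on some smooth fiber. Suppose that $s_0>0$. Then $K_{X_y}+\beta+s\om$ is big on this fiber for some $s$ with $0<s<s_0$. By Theorem~\ref{logsmooth} it is big on all smooth fibers. Hence $\Phi_s\not\equiv-\infty$, which contradicts the definition of $s_0$. Therefore $s_0=0$ and $u\le\Phi$. \qed

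\section{Volumes, pluricanonical forms and a counterexample}

In this section $Y=\Delta$. Let $X_0'\subset X_0$ be the set where $p$ is a submersion. We first note that
\begin{equation}\label{fatou}
\int_{X_0'}e^{\Phi-\psi}\le\liminf_{r\to0}\frac1{\pi r^2}\int_{|y|<r}\vol(K_{X_y}+T)\,d\lambda(y).
\end{equation}
To see this, let $\psi'\ge\psi$ be continuous. Let $0\le f\le1$ be continuous, with compact support in the set where $p$ is a submersion. In product charts, we apply the submean inequality in $t$ to $e^{\Phi+\rho}$. It shows that $\int_{X_0}fe^{\Phi-\psi'}$ is at most the lower limit of the means of $\int_{X_y}fe^{\Phi-\psi'}$ over $|y|<r$. The latter integral is at most $\vol(K_{X_y}+T)$. Letting $f\uparrow1$ and $\psi'\downarrow\psi$ gives \eqref{fatou}.

\subsection{Proof of Corollary~\ref{C}}

(i) After a ramified base change and a resolution, each component of $X_0$ is dominated by a component of multiplicity one. The adjoint volume does not decrease under a generically finite cover. So it is enough to bound the sum over the components $D_i$ of multiplicity one.

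If $K_{\wt D_i}+\beta$ is big, its volume is the mass of the Kähler-Einstein volume form of $\wt D_i$. By Theorem~\ref{B}(ii), this mass is at most $\int_{D_i^\circ}e^\Phi$. We conclude by \eqref{fatou}, since $\vol(K_{X_y}+\beta)$ is constant on the smooth fibers by Theorem~\ref{logsmooth} and the continuity of the volume.

\smallskip
(ii) By regularization and continuity of the volume, we may assume that $\psi$ has analytic singularities. It is canonical on $X_0$, so $e^{-\psi}$ is integrable on $X_0$. By the Ohsawa-Takegoshi theorem it is integrable near $X_0$. As $p$ is proper, $T$ is then klt outside a discrete set of fibers.

On a log resolution $\pi:X'\to X$, write $\pi^*T=[B]+T'$, where $T'$ has bounded potentials. Let $B'$ be the positive part of $B-K_{X'/X}$. Its horizontal coefficients are $<1$. The class $K_{X'}+B'+T'$ is the sum of $\pi^*(K_X+T)$ and an effective exceptional divisor. Locally over $\Delta$, the class of $T'$ is a limit of Kähler classes. So Theorem~\ref{logsmooth} shows that $\vol(K_{X_y}+T)$ equals a constant $v$ outside a discrete set.

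By Theorem~\ref{B}(i) and \eqref{fatou}, we have $\vol(K_{X_0}+T)\le v$. The reverse inequality is the upper semicontinuity of the volume in families \cite[\S4]{Bou}. \qed

\subsection{Proof of Corollary~\ref{D}}

We use the normalization argument of \cite{LPWZ}. Let $s\ne0$ be a section, and let $\beta$ be the curvature of a smooth metric on $L$. For $0<\ep\le1$, let $\Phi_\ep$ be the weight attached to $T+\ep\om$. Put
$$v_\ep=\vol(K_{X_0}+L+\ep\om)>0,\qquad U_\ep=\Phi_\ep-\log v_\ep.$$
By Corollary~\ref{C}(ii), we have $\int_{X_y}e^{U_\ep-\psi}\le1$ for almost every $y$. So the $U_\ep$ are locally uniformly bounded above.

By Theorem~\ref{B}(i), on $X_0$ we have $v_\ep^{-1}\MA_{\beta+\ep\om}(U_\ep)=e^{U_\ep-\psi}$, and this is a probability measure. In particular $\sup_{X_0}U_\ep$ is bounded below. By \cite{GZ}, the density of this measure is bounded in $L^r$ for some $r>1$, uniformly in $\ep$.

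We now use \cite[Thm.~1.9]{DGG}. It bounds the difference between the sup-normalized solution and the envelope of the nonpositive potentials in its class. The bound depends only on the $L^r$ norm above and on Skoda's integrability constants, and not on $v_\ep$. Hence $U_\ep\ge\frac1m\log|s|^2-C$ on $X_0$, with $C$ independent of $\ep$. By Hartogs' lemma, a limit $U$ of the $U_\ep$ is a $\beta$-psh weight with the same lower bound.

Now $(m-1)U+\psi$ defines a positively curved metric on $m(K_{X/\Delta}+L)-K_{X/\Delta}$, and
$$\int_{X_0}|s|^2e^{-(m-1)U-\psi}\le C\int_{X_0}|s|^{2/m}e^{-\psi}<\infty.$$
The Ohsawa-Takegoshi theorem for weakly pseudoconvex Kähler manifolds \cite[Thm.~1.1]{ZZ} extends $s$. \qed

\subsection{A klt twist for which equality fails}

The following is a variant of the degenerations considered in \cite{dFH}.

\begin{exam}\label{example}
Let $X$ be the blow-up of $\mathbb P^2\times\Delta$ along the sections $[1:0:0]$, $[0:1:0]$ and $[1:1:t]$, with exceptional divisors $E_1,E_2,E_3$. Let $B$ be the strict transform of $\Lambda\times\Delta$, where $\Lambda$ is the line through the first two points. For $y\ne0$, the curve $B_y$ is a $(-1)$-curve. On $X_0$ the three points are collinear. There $B_0=C+E_3$, where $C^2=-2$, $K_{X_0}\cdot C=0$ and $C\cdot E_3=1$.

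For small $\Delta$ the bundle $-K_{X/\Delta}$ is globally generated. So there is a smooth form $\beta_0\ge0$ in $c_1(-2K_{X/\Delta})$. For a rational number $0<b<1$, put
$$T=\beta_0+b[B].$$
On every fiber, $T$ is klt and its Lelong numbers are at most $2b$. The adjoint class is $\alpha=-K_{X/\Delta}+bB$, and it is big on every fiber. The hypotheses of \cite[Setting~1.3]{CGP} thus hold with $Y^\circ=\Delta$, by \cite[Rem.~1.2(b)]{CGP}.

For $y\ne0$ we have $\alpha\cdot B_y=1-b>0$. So $\alpha$ is nef on $X_y$, with volume $6+2b-b^2$. On $X_0$, the class
$$P=\alpha-\tfrac b2C=-K_{X_0}+\tfrac b2C+bE_3$$
satisfies $P\cdot C=0$ and $P\cdot E_3=1-\frac b2>0$. Hence it is nef, and $\vol(\alpha|_{X_0})\ge P^2=6+2b-\frac{b^2}2$. By \eqref{fatou},
$$\int_{X_0}e^{\Phi-\psi}\le6+2b-b^2<\vol(\alpha|_{X_0})=\int_{X_0}e^{\phi_0-\psi}.$$
Therefore $\Phi|_{X_0}\ne\phi_0$, and the function $x\mapsto\phi_{p(x)}(x)$ is not $\beta$-psh. So in Theorem~\ref{B}(i), ``canonical'' can be replaced neither by ``klt'' nor by any positive upper bound on the Lelong numbers alone.
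\end{exam}

\end{document}
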